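# A Short Hardness Proof for Assignment Markets with Budget Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers markets in which unit-demand buyers with hard budgets compete for indivisible goods. Without budgets, a core outcome of maximum surplus is easy to compute. Batziou, Bichler, and Fichtl proved that with budgets the corresponding decision problem is NP-complete. We give a short, self-contained proof of their theorem. To every graph we associate a market in which the surplus lost to core stability equals the size of a minimum vertex cover. The market uses only the budgets 1 and 2 and the values 0, 2, and 3. Two different budgets are necessary, unless P = NP, and with three the optimal surplus cannot be approximated even within an exponential factor.

## 1. Introduction

In the assignment market of Shapley and Shubik (1971), each seller owns one good and each buyer wants at most one. Stability costs nothing in this model: every surplus-maximizing assignment is supported by core prices, and both can be found by linear programming. With hard budgets, a buyer with a high value may be unable to defend a good against a richer rival, and different core outcomes can generate different surplus. Batziou et al. (2022, Theorem 3) show that deciding whether some core outcome reaches a given surplus is NP-complete.

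We ask how little structure is needed for this result. The following example contains all that we use.

**Example 1.** Two buyers, each with a budget of 2, value the same house at 3. Each of them also has her own fallback apartment, which she values at 2. Each apartment has a tenant, who values it at 3 but can pay only 1. Surplus would be highest if both tenants stayed. However, one of the two buyers does not get the house, and she can outbid the tenant of her fallback. Hence every core outcome displaces one of the tenants, and it can be either one.

If the house is read as an edge and the apartments as its endpoints, then the displaced tenants have to cover the edge.

### 1.1. Contributions

Our main contribution is a short proof of the NP-completeness theorem in full generality. The proof of Batziou et al. (2022), the only earlier one that we know of, has two parts. Membership in NP is obtained from a mixed-integer program. Hardness is obtained from independent sets in cubic graphs, using two kinds of six-agent gadgets, positive reserve values, and valuations that grow with the graph. It needs three auxiliary lemmas, one of which justifies fixing the prices at the budgets.

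We replace the first part by rounding prices up, and the second by placing Example 1 on every edge of an arbitrary graph. Arbitrary real prices need no separate treatment, because the only upper bound on prices that the argument uses is the winner's budget. The only external fact in the proof is the NP-hardness of Vertex Cover.

The construction also gives more. Hardness holds with two different budgets, whereas a common budget makes the problem easy. The same markets yield APX-hardness, and a third budget rules out approximation within a factor of $2^n$ for $n$ buyers. We do not revisit the results of Batziou et al. on auctions and incentives.

### 1.2. Organization

Section 2 reviews related work, and Section 3 defines the model. Section 4 treats markets with a common budget as a benchmark. Section 5 contains the complete proof of the main theorem and states the results on approximation, which are proved in the appendix. Section 6 concludes.

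## 2. Related Literature

Demange et al. (1986) compute core outcomes of the Shapley–Shubik market with an ascending auction. Under hard budgets a competitive equilibrium need not exist, and Chen et al. (2010) decide in polynomial time whether it does. The core remains nonempty, and Talman and Yang (2015) give an auction that finds a core outcome. Batziou et al. (2022) add the objective of surplus maximization, and we use their model and their decision problem. For combinatorial exchanges with budgets, Bichler and Waldherr (2022) establish $\Sigma_2^p$-hardness.

A seller is indifferent between two buyers who pay the same exhausted budget, so our problem is related to stable marriage with ties. Finding a largest stable matching with ties and incomplete lists is NP-hard (Iwama et al. 1999), even when preferences come from a master list (Irving et al. 2008). Chen et al. (2020) use vertex and edge gadgets to reduce independent set to welfare maximization over stable fractional matchings.

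Closer to our construction is the literature on house allocation without money. Abraham et al. (2004) show that finding a smallest Pareto-optimal matching is NP-hard. Cechlárová et al. (2014) prove this for preference lists of length two by a reduction from vertex cover, and Asinowski et al. (2016) use a similar argument for counting problems. The ordinal pattern in Example 1, in which two agents compete for an edge and the loser claims an endpoint, should be credited to this line of work. What we add is the realization of the pattern with prices and budgets. Low-budget buyers turn each claimed endpoint into one unit of lost surplus, and the values are chosen so that the cheap goods create no blocking pair. None of these hardness results is used in our proofs.

## 3. Preliminaries

A market consists of a set $\mathcal B$ of $n$ buyers and a set $\mathcal S$ of $n$ goods, each identified with its seller. Buyer $i$ has a budget $b^i\in\mathbb Z_{>0}$ and a value $v_i(j)\in\mathbb Z_{\ge0}$ for good $j$. Seller $j$ has a reserve value $r_j\in\mathbb Z_{\ge0}$. A dummy good $0$, with $v_i(0)=r_0=0$, stands for receiving nothing. Numbers are encoded in binary.

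An *assignment* is a map $\mu:\mathcal B\to\mathcal S\cup\{0\}$ that gives each good in $\mathcal S$ to at most one buyer. An *outcome* $(\mu,p)$ adds real prices with $p(0)=0$ such that

$$
p(j)\ge r_j\ \text{ for all } j,\qquad p(j)=r_j\ \text{ for unsold } j,\qquad p(\mu(i))\le b^i\ \text{ for all } i. \tag{1}
$$

The *payoff* of buyer $i$ is $\pi_i=v_i(\mu(i))-p(\mu(i))$, and the *surplus* of the outcome is $\sum_{i}\bigl(v_i(\mu(i))-r_{\mu(i)}\bigr)$.

**Definition 1 (Core).** A buyer $i$ and a good $j\in\mathcal S\cup\{0\}$ *block* an outcome if

$$
p(j)<b^i\quad\text{and}\quad v_i(j)-p(j)>\pi_i .
$$

An outcome is in the *core* if no pair blocks it.

Taking $j=0$ shows that payoffs in the core are nonnegative.

## 4. Assignment markets with a common budget

Budgets alone do not make the problem hard. To see this, we use the following result of Shapley and Shubik (1971). In a market without budgets, there are a surplus-maximizing assignment $\mu$ and prices $q$, with $q(0)=0$, that satisfy the first two conditions in (1) and

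$$
v_i(\mu(i))-q(\mu(i))\ge v_i(j)-q(j)\qquad\text{for all } i\in\mathcal B,\ j\in\mathcal S\cup\{0\}.
$$

Both are obtained in polynomial time from the assignment linear program and its dual. The main theorem does not depend on this section.

**Proposition 1.** *If all buyers have the same budget $b$, a surplus-maximizing core outcome can be computed in polynomial time.*

*Proof.* Goods with $r_j>b$ are never sold and never block, so we set them aside. Take $(\mu,q)$ as above for the remaining goods, and let $p(j)=\min\{q(j),b\}$. Then (1) holds. If $p(j)<b$, then $p(j)=q(j)$, and so every buyer $i$ has

$$
v_i(j)-p(j)\le v_i(\mu(i))-q(\mu(i))\le\pi_i .
$$

Thus $(\mu,p)$ is in the core, and no outcome has higher surplus. ∎

## 5. Computational Complexity

We now allow budgets to differ and consider the decision problem of Batziou et al. (2022).

> **Maximum Surplus Budget Constrained Stable Bipartite Matching (MBSBM)**
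>
> **Input:** A market with $n$ buyers and $n$ sellers, and an integer $k\ge0$.
>
> **Question:** Is there a core outcome with surplus at least $k$?

**Theorem 1.** *MBSBM is NP-complete. This remains true if all reserve values are zero, every budget is $1$ or $2$, every value is $0$, $2$, or $3$, and each buyer has a positive value for at most two goods.*

We first show membership in NP, and then give the reduction.

### 5.1. Membership in NP

The only issue is that prices are real numbers. It is resolved by the usual rounding argument for difference constraints.

**Lemma 1.** *If $(\mu,p)$ is a core outcome, then so is $(\mu,\lceil p\rceil)$.*

*Proof.* A pair $(i,j)$ does not block if and only if

$$
p(j)\ge b^i\qquad\text{or}\qquad p(\mu(i))\le p(j)+v_i(\mu(i))-v_i(j).
$$

Rounding up is monotone, fixes integers, and commutes with adding an integer. It therefore preserves each of these inequalities, as well as (1) and $p(0)=0$. ∎

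### 5.2. Polynomial-Time Reduction from Vertex Cover

A *vertex cover* of a simple graph $G=(V,E)$ is a set of vertices that meets every edge. Let $\tau(G)$ be the smallest size of such a set. The following problem is NP-complete (Karp 1972).

> **Vertex Cover**
>
> **Input:** A graph $G=(V,E)$ and an integer $t$ with $0\le t\le |V|$.
>
> **Question:** Is $\tau(G)\le t$?

The market $M(G)$ has one good for each vertex and one for each edge. We write $N=|V|+|E|$ for the number of these goods. There are two kinds of buyers.

- For each vertex $u$, buyer $x_u$ has budget $1$ and value $3$ for good $u$.
- For each edge $e$ and each endpoint $u$ of $e$, buyer $y_{u,e}$ has budget $2$, value $3$ for good $e$, and value $2$ for good $u$.

All other values and all reserve values are zero. We add $|E|$ goods that nobody values, so that both sides of the market have size $|V|+2|E|$. Table 1 shows the part that belongs to one edge.

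**Table 1.** Values and budgets along an edge $e=\{u,w\}$.

| Buyer $i$ | $v_i(u)$ | $v_i(e)$ | $v_i(w)$ | $b^i$ |
|---|---|---|---|---|
| $x_u$ | 3 | 0 | 0 | 1 |
| $y_{u,e}$ | 2 | 3 | 0 | 2 |
| $y_{w,e}$ | 0 | 3 | 2 | 2 |
| $x_w$ | 0 | 0 | 3 | 1 |

**Lemma 2.** *In every core outcome of $M(G)$, the set $C=\{u\in V:\mu(x_u)\ne u\}$ is a vertex cover, and the surplus is at most $3N-|C|$.*

*Proof.* Let $e$ be an edge. At most one buyer gets $e$, so $e$ has an endpoint $u$ such that $y_{u,e}$ does not get $e$. Suppose that $u\notin C$. Then $x_u$ gets $u$, and so $p(u)\le1$. Buyer $y_{u,e}$ gets neither of the two goods she values, so her payoff is at most $0$. Her budget and her value for $u$ are both $2>p(u)$. Hence she blocks with $u$, a contradiction. Thus $C$ meets $e$.

Each of the $N$ vertex and edge goods contributes at most $3$ to the surplus, and a good in $C$ contributes at most $2$. The remaining goods contribute nothing. ∎

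**Lemma 3.** *The market $M(G)$ has a core outcome with surplus $3N-\tau(G)$.*

*Proof.* Let $C$ be a minimum vertex cover, and choose for every edge $e$ an endpoint $c(e)\in C$. The chosen endpoints form a cover themselves, so every vertex of $C$ is chosen at least once. Assign the goods as follows.

- Each edge $e$ goes to $y_{w,e}$, where $w$ is the endpoint other than $c(e)$.
- Each $u\in C$ goes to one buyer $y_{u,e}$ with $c(e)=u$.
- Each $u\in V\setminus C$ goes to $x_u$.

No buyer gets two goods. Every winner pays her full budget, and unsold goods have price $0$. All payoffs are nonnegative, and the surplus is $3N-|C|$.

Suppose that $(i,j)$ blocks. Then $v_i(j)>0$, so $j$ is a vertex or an edge and $p(j)\ge1$. Since $p(j)<b^i\le 2$, we have $p(j)=1$ and $b^i=2$. Hence $j$ is a vertex $u\notin C$, and $i=y_{u,e}$ for some edge $e$. But $c(e)\ne u$, so $i$ holds $e$ and has payoff $3-2=1$. Good $u$ offers her $2-1=1$ as well, so the pair does not block. ∎

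*Proof of Theorem 1.* By Lemma 1, every yes-instance has a certificate consisting of an assignment and integer prices. By (1), no price exceeds the largest budget or reserve value. The certificate thus has polynomial size, and (1), the surplus, and all potential blocking pairs can be checked in polynomial time. Hence MBSBM is in NP.

By Lemmas 2 and 3, the maximum surplus in the core of $M(G)$ is exactly

$$
3N-\tau(G). \tag{2}
$$

So $\tau(G)\le t$ if and only if $M(G)$ has a core outcome with surplus at least $k=3N-t$. The market is constructed in polynomial time and satisfies all the stated restrictions. ∎

### 5.3. Hardness of Approximation

Batziou et al. (2022) also remark that APX-hardness carries over to their problem. For our markets this follows from (2).

**Corollary 1.** *There is an $\varepsilon>0$ such that it is NP-hard to find a core outcome whose surplus is at least $1-\varepsilon$ times the maximum in the core, even under the restrictions of Theorem 1.*

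With a third budget, one can make the service of a single buyer depend on the existence of a small vertex cover. Giving this buyer a very high value is then a standard way to create a gap.

**Proposition 2.** *It is NP-hard to find a core outcome whose surplus is at least $2^{-n}$ times the maximum in the core, even if all reserve values are zero and all budgets lie in $\{1,2,3\}$.*

Both proofs are in the appendix.

## 6. Conclusions

When all buyers have the same budget, capping competitive prices yields an optimal core outcome. With two budgets, a tie between two richer buyers determines which poorer buyer is displaced. Resolving all these ties optimally is the vertex cover problem. This observation suffices for the NP-completeness theorem of Batziou et al. (2022), and it shows that the difficulty is already present with zero reserve values and with values and budgets of at most 3. We leave open how well the optimal surplus can be approximated in general markets with two different budgets.

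## Appendix A. Proofs from Section 5.3

*Proof of Corollary 1.* There is a $\delta>0$ such that finding a vertex cover of size at most $(1+\delta)\tau(G)$ in a cubic graph $G$ is NP-hard (Alimonti and Kann 2000). In a cubic graph, $|E|\le3\tau(G)$ and $|V|=\tfrac23|E|\le2\tau(G)$. The optimum (2) is therefore at most $14\tau(G)$. By Lemma 2, a core outcome with at least $1-\varepsilon$ times this optimum gives a cover $C$ with

$$
|C|\le 3N-(1-\varepsilon)\bigl(3N-\tau(G)\bigr)\le(1+14\varepsilon)\,\tau(G).
$$

Take $\varepsilon=\delta/14$. ∎

*Proof of Proposition 2.* Let $(G,t)$ be an instance of Vertex Cover. Raise every budget and every positive value in $M(G)$ by one. Then add:

- a good $z$;
- $|V|-t$ *selectors*, which are buyers with budget $2$, value $3$ for every vertex good, and value $2$ for $z$;
- a buyer $d$ with budget $1$ and value $L=5n2^n$ for $z$, where $n$ is the total number of buyers;
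- $|V|-t$ further goods that nobody values, so that there are $n$ goods.

All other values and all reserve values are zero. We claim that $d$ gets $z$ in some core outcome if and only if $\tau(G)\le t$.

Suppose that $d$ gets $z$ in a core outcome, so that $p(z)\le1$. Every selector has payoff at least $1$, since otherwise she would block with $z$. Each selector therefore holds a vertex good, at a price of at most $2$. Let $C$ consist of the $t$ vertices not held by selectors. Every edge $e$ has an endpoint $u$ such that $y_{u,e}$ does not get $e$. If $u\notin C$, this buyer has payoff at most $0$. Her budget and her value for $u$ are both $3>p(u)$, so she blocks with $u$. Hence $C$ is a vertex cover.

Conversely, suppose that $\tau(G)\le t$, and take the cover $C$ and the assignment from the proof of Lemma 3. At least $|V|-t$ vertex goods are held by buyers $x_u$. Transfer one of these goods to each selector, and give $z$ to $d$. Let every winner pay her budget, and let unsold goods have price $0$. All payoffs are nonnegative, so a blocking pair needs a positive value and a price below the buyer's budget. This leaves two candidates.

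- A buyer $y_{u,e}$ and a good $u\notin C$. She holds $e$ with payoff $4-3=1$, and $u$ offers $3-2=1$.
- A selector and $z$. Her payoff is $3-2=1$, and $z$ offers $2-1=1$.

Neither pair blocks, which proves the claim.

If $\tau(G)>t$, then $d$ gets $z$ in no core outcome, and every core outcome has surplus at most $4n$. If $\tau(G)\le t$, the maximum is at least $L$, and an outcome within the stated factor has surplus at least $5n$. Since $L$ has $O(n)$ bits, the construction takes polynomial time, and finding such an outcome decides Vertex Cover. ∎
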